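\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\turn}{turn}

\title{A sharp distortion bound for equal-area map projections\\ via a shrinking flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that every simply connected region of area $A<4\pi$ on the unit sphere has a
smooth area-preserving immersion into the plane whose ratio of principal stretches is
at most $4\pi/(4\pi-A)$. For a spherical cap this is the value given by Lambert's
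azimuthal projection, and it cannot be lowered. For a region which is not a cap up to
a null set, the ratio is strictly smaller. If the region is convex, our map is
one-to-one. This answers, for equal-area projections, Milnor's question whether the
cap is the hardest region of given area to map; without the area constraint the
question was recently answered by Petrunin. The proof shrinks the region inside the
sphere by a flow whose strain is the stress tensor of a logarithmic potential.
\end{abstract}

\tableofcontents

\section{Introduction}

No piece of a sphere can be laid flat without stretching, so a map maker has to decide
what to preserve. The two classical choices are angles and areas. In the second case
the principal stretches $s_1\ge s_2$ of the map satisfy $s_1s_2=1$, and its quality is
measured by the largest value of the \emph{dilatation} $s_1/s_2$. This number
determines both the largest scale error and the largest angular deformation in the
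sense of Tissot \cite{SnyderManual}. In mechanical terms, one flattens a spherical
membrane whose area cannot change, and asks how much shear is unavoidable.

Maps of small distortion have been studied in several classes. For \emph{conformal}
projections, a theorem of Chebyshev reduces the search for the best map of a region
to a Dirichlet problem, see \cite{Milnor,MOP}. For \emph{unrestricted} projections,
Milnor \cite{Milnor} proved that the least distortion of a convex cap of radius
$\alpha$ is $\alpha/\sin\alpha$. He asked whether every convex region can be mapped
at least as well as the cap of the same area. Petrunin \cite{Petrunin} proved this in
2026. He also announced a version for simply connected surfaces of curvature one, in
which the image is allowed to overlap itself. Bi-Lipschitz parametrizations of
complete surfaces with controlled total curvature were obtained by Bonk and Lang
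\cite{BonkLang}.

For \emph{equal-area} projections much less is known. Cartographers start from a few
explicit maps, such as those of Lambert and Albers, and adapt them to a region within
parametric families \cite{Snyder,Strebe}. We know of no earlier estimate of the
attainable dilatation of a general simply connected region in terms of its area, and
of no sharp estimate for convex regions. One cannot simply correct the Jacobian of a
good unrestricted map. The correction creates new shear, and a density which is
bounded above and below need not even be the Jacobian of a bi-Lipschitz map
\cite{BK,McMullen}.

In this paper we answer Milnor's question in the equal-area class. Among all simply
connected regions of a given area, the cap requires the largest dilatation. Neither
convexity nor boundary regularity is needed, and the area may be any number below
that of the whole sphere. As in Chebyshev's theorem, the map of a general region is
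an immersion. For a convex region we prove that it is an embedding.

The main difficulty is that the Jacobian has to be controlled exactly and the shear
optimally. We do not construct the planar map in one step. Instead we shrink the
region inside the sphere, at a spatially constant rate of area, and magnify the result
at the end. The strain of this motion is built from the logarithmic potential $w$ of
the current region. The equation $\Delta w=1$ turns out to be the compatibility
condition for this strain, and the shear rate is $|\nabla w|^2$. A spherical form of
the inequality of Ahlfors and Beurling \cite{AB} bounds $|\nabla w|$ by the area, with
the cap as extremal set. Integration in time then gives exactly Lambert's constant.

Some of the tools are classical. Estimating the dilatation of a flow by its shear
rate goes back to the theory of quasiconformal flows, see Reimann \cite{Reimann}.
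Flows which are adapted step by step to a moving logarithmic potential were used by
Bonk, Heinonen and Saksman \cite{BHS} to prescribe Jacobians up to a bounded factor.
Recovering a velocity from its strain through a rotation field is a standard device
in elasticity and in the theory of infinitesimal bendings.

Section~\ref{sec:not} fixes the notation, and Section~\ref{sec:prob} states the
problem and solves it for caps. The shrinking flow is constructed in
Section~\ref{sec:con}, and its interior estimates are proved in
Section~\ref{sec:comp}. The main result is Theorem~\ref{thm:main} in
Section~\ref{sec:main}. Section~\ref{sec:convex} treats injectivity, and
Section~\ref{sec:cmp} relates the result to known projections. Two calculations are
placed in the Appendix.

\section{Notation}\label{sec:not}

Let $\Sp\subset\R^3$ be the unit sphere, with metric $g=\ip{\cdot,\cdot}$, covariant
derivative $\nabla$ and Laplacian $\Delta$. On the tangent plane at $p$ we write
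$JX=p\times X$. Symmetric endomorphisms are identified with bilinear forms by means
of $g$. The area of a set $E$ is $|E|$, and $B(p,\rho)$ is the open geodesic ball.
A \emph{cap} is a ball of radius $\alpha\in(0,\pi)$. Its area is
$A=4\pi\sin^2(\alpha/2)$ and its perimeter is $\sqrt{A(4\pi-A)}$. We put
\begin{equation}
\Phi(A)=\frac{A}{4\pi-A},\qquad K(A)=1+\Phi(A)=\frac{4\pi}{4\pi-A}.
\end{equation}

A \emph{region} is a connected, simply connected Riemannian surface $(U,g)$ without
boundary, of Gauss curvature $1$ and area $A<4\pi$. It is not compact, hence it is
diffeomorphic to $\R^2$. It has a local isometry $\iota\colon U\to\Sp$, unique up to
an isometry of $\Sp$, which we use to orient $U$. The basic example is a simply
connected domain in $\Sp$, with $\iota$ the inclusion. A \emph{convex region} is a
nonempty open geodesically convex subset of an open hemisphere. By a \emph{disc} we
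mean a compact surface diffeomorphic to the closed unit disc.

\section{The equal-area flattening problem}\label{sec:prob}

\subsection{The minimization problem on a region}

A smooth immersion $f\colon U\to\R^2$ is \emph{equal-area} if the singular values
$s_1\ge s_2$ of $df$ satisfy $s_1s_2=1$ everywhere. We study the quantity
\begin{equation}
\mathcal D(U)=\inf\Big\{\,\sup_U\frac{s_1}{s_2}\ :\ f\colon U\to\R^2
\text{ is an equal-area immersion}\Big\}.
\end{equation}
For such a map $s_1/s_2=s_1^2$. Thus the dilatation is at most $K$ if and only if
$K^{-1}g\le|df|^2\le Kg$, where $|df|^2$ is the pulled back Euclidean metric.

\subsection{The problem on a cap}

The following elementary fact provides the value with which we compare.

\begin{lemma}\label{lem:cap}
If $C$ is a cap of area $A$, then $\mathcal D(C)=K(A)$.
\end{lemma}

\begin{proof}
In polar coordinates, Lambert's projection is $(r,\theta)\mapsto(2\sin(r/2),\theta)$.
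Its stretches are $\cos(r/2)$ and $1/\cos(r/2)$, so that $\mathcal D(C)\le K(A)$.

Conversely, let $f$ be equal-area with dilatation at most $K$, and let $C'$ be a
concentric cap of area $A'<A$. The closed curve $f(\partial C')$ has squared length
at most $KA'(4\pi-A')$. By Stokes' theorem its signed area is $\pm A'$. The
isoperimetric inequality for closed plane curves gives $4\pi A'\le KA'(4\pi-A')$.
Now let $A'\to A$.
\end{proof}

\section{Construction of the family of immersions $F_t$}\label{sec:con}

\subsection{An extremal problem for the potential}

For a measurable set $E\subset\Sp$ with $0<|E|<4\pi$, define
\begin{equation}
w_E(p)=\frac1{4\pi-|E|}\int_E\log\big(1-\ip{p,q}\big)\,dq .
\end{equation}
The gradient of the kernel has length $\cot(r/2)$, where $r=\dist(p,q)$, and this is
integrable uniformly in $p$. Hence $w_E\in C^1(\Sp)$, and
\begin{equation}\label{eq:cont}
|E_k\,\triangle\,E|\to0\quad\Longrightarrow\quad
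\nabla w_{E_k}\to\nabla w_E\ \text{ uniformly.}
\end{equation}
Moreover $\Delta_p\log(1-\ip{p,q})=4\pi\delta_q-1$. If $E$ is open, it follows that
$w_E$ is smooth in $E$ and
\begin{equation}\label{eq:lap}
\Delta w_E=1\quad\text{in }E .
\end{equation}
The next lemma is the spherical counterpart of the Ahlfors--Beurling inequality
\cite{AB}, and it is proved by the same rearrangement argument.

\begin{lemma}\label{lem:AB}
We have $\max_{\Sp}|\nabla w_E|^2\le\Phi(|E|)$. The inequality is strict unless $E$
is a cap up to a null set.
\end{lemma}

\begin{proof}
Choose $p\in\Sp$ and a unit vector $e\perp p$ with
$\partial_ew_E(p)=\max|\nabla w_E|$. Then
\[
\partial_ew_E(p)=\frac1{4\pi-|E|}\int_Ek(q)\,dq,\qquad
k(q)=-\frac{\ip{e,q}}{1-\ip{p,q}} .
\]
For $\lambda\in\R$, the set $\{k>\lambda\}=\{q:\ip{\lambda p-e,q}>\lambda\}$ is a
cap with $p$ on its boundary. Its radius $\alpha$ satisfies $\cot\alpha=\lambda$. We
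may therefore choose $\lambda$ so that this cap $C$ has area $|E|$. Then
\[
\int_Ck-\int_Ek=\int_{\Sp}(1_C-1_E)(k-\lambda)\ge0 .
\]
Since $k\ne\lambda$ almost everywhere, equality holds only if $|C\,\triangle\,E|=0$.
Finally, $w_C$ is rotationally symmetric. By \eqref{eq:lap} and the divergence
theorem, $|\nabla w_C(p)|$ is the area of $C$ divided by its perimeter, which is
$\sqrt{\Phi(|E|)}$.
\end{proof}

\subsection{A compatible strain and its rotation field}

Let $E\subset\Sp$ be open and let $w$ be smooth with $\Delta w=1$ in $E$. We introduce
the trace-free \emph{stress tensor} $M$ of $w$, the \emph{strain} $S$ and the
\emph{flux form} $\beta$,
\begin{equation}
M=\nabla w\otimes\nabla w-\tfrac12|\nabla w|^2\,\mathrm{Id},\qquad
S=-\tfrac12\,\mathrm{Id}-M,\qquad \beta(X)=\ip{J\nabla w,X}.
\end{equation}
The eigenvalues of $M$ are $\pm\frac12|\nabla w|^2$, and $d\beta$ is the area form.
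We combine $S$ and $\beta$ into a $1$-form with values in $\R^3$,
\begin{equation}\label{eq:Theta}
\Theta_p(X)=JSX+\beta(X)\,p,\qquad p\in E,\quad X\perp p .
\end{equation}
Its size is controlled by
\begin{equation}\label{eq:Thetabound}
|\Theta(X)|\le\big(\tfrac12+\tfrac12|\nabla w|^2+|\nabla w|\big)|X|
\le\big(1+|\nabla w|^2\big)|X| .
\end{equation}
The construction rests on the following identity, which is verified in
Appendix~\ref{app:closed}.

\begin{lemma}\label{lem:closed}
The form $\Theta$ is closed in $E$.
\end{lemma}

A primitive $\omega$ of $\Theta$ will serve as a field of angular velocities. It need
not exist on $E$, but it exists on every disc immersed in $E$. We therefore let it
evolve on the disc as a second unknown.

\begin{lemma}\label{lem:step}
Let $V$ be a disc and $F_0\colon V\to\Sp$ a smooth immersion. Assume that $E$ contains
the open $\varepsilon$-neighbourhood of $F_0(V)$, that $1+|\nabla w|^2\le K$ in $E$,
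and that $(V,F_0^*g)$ has intrinsic diameter at most $D$. Let $\tau>0$ satisfy
$D(e^{K\tau}-1)<\varepsilon$. Then there are smooth families of immersions
$F_t\colon V\to E$ and of maps $\omega_t\colon V\to\R^3$, $0\le t\le\tau$, such that
\begin{equation}\label{eq:flow}
\partial_tF_t=\omega_t\times F_t,\qquad d\omega_t=F_t^*\Theta .
\end{equation}
For every tangent vector $X$ of $V$, the vector $Y=dF_t(X)$ satisfies
\begin{equation}\label{eq:Y}
\partial_tY=SY+\omega_t\times Y .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:closed} there is $\omega_0$ with $d\omega_0=F_0^*\Theta$ which
vanishes at one point of $V$. By \eqref{eq:Thetabound}, $|\omega_0|\le KD$. For each
$x\in V$ we solve on $E\times\R^3$ the system
\[
\dot F=\omega\times F,\qquad \dot\omega=\Theta_F(\omega\times F),
\]
with initial value $(F_0(x),\omega_0(x))$. As long as the solution exists,
$|\dot\omega|\le K|\omega|$, and hence $|\omega|\le KDe^{Kt}$. The point $F$ therefore
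travels a distance of at most $D(e^{K\tau}-1)<\varepsilon$. So the solution stays in a
compact set, exists on $[0,\tau]$, and is smooth in $(x,t)$.

On $V\times[0,\tau]$, the form $d\omega-F^*\Theta$ is closed, and it annihilates
$\partial_t$ by the second equation. By Cartan's formula it does not depend on $t$.
It vanishes for $t=0$, which proves \eqref{eq:flow}. Differentiating the first
equation in the direction $X$ gives
$\partial_tY=\Theta(Y)\times F+\omega\times Y$, and
$\Theta(Y)\times F=(F\times SY)\times F=SY$. This is \eqref{eq:Y}. Since \eqref{eq:Y}
is linear in $Y$, each $F_t$ is an immersion.
\end{proof}

\subsection{The family on an arbitrary time interval}

From now on $U$ is a fixed region of area $A$, and $K=K(A)$. We apply
Lemma~\ref{lem:step} repeatedly, and recompute the potential before each step.

\begin{proposition}\label{prop:family}
Let $V\subset U$ be a disc and $T>0$. There are times $0=t_0<\dots<t_N=T$, open sets
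$E_j\subset\Sp$, and a continuous family of immersions $F_t\colon V\to\Sp$ with
$F_0=\iota$, which on $[t_j,t_{j+1}]$ is given by Lemma~\ref{lem:step} with $E=E_j$
and $w=w_{E_j}$. For $t\in[t_j,t_{j+1}]$,
\begin{equation}\label{eq:sets}
|E_j|\le Ae^{-t},\qquad |E_j\setminus F_{t_j}(V)|\le A-|V| .
\end{equation}
Put $m(t)=\max|\nabla w_{E_j}|$ for $t\in[t_j,t_{j+1})$. The rescaled metrics
$g_t=e^tF_t^*g$ have the same area form as $g$, and
\begin{equation}\label{eq:I}
e^{-I(t)}g\le g_t\le e^{I(t)}g,\qquad
I(t):=\int_0^tm(s)^2\,ds\le\log\frac{4\pi-Ae^{-t}}{4\pi-A}\le\log K .
\end{equation}
\end{proposition}

\begin{proof}
Let $P$ be the length of $\partial V$ and $D$ the intrinsic diameter of $V$. Since
$|V|<A$, we can first choose $\varepsilon>0$ and then $\tau=T/N$ such that, with
$\ell=4\pi\varepsilon(\sqrt K P+\varepsilon)$,
\begin{equation}\label{eq:choice}
|V|e^{\tau}+\ell e^T\le A,\qquad \sqrt K\,D\,(e^{K\tau}-1)<\varepsilon .
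\end{equation}
Put $t_j=j\tau$, and suppose that the family has been constructed up to time $t_j$.
By \eqref{eq:I}, the map $F_{t_j}$ increases lengths by a factor of at most
$\sqrt K$. It multiplies areas by $e^{-t_j}$.

Let $E_j$ be the open $\varepsilon$-neighbourhood of $F_{t_j}(V)$. The boundary of
$F_{t_j}(V)$ is contained in the curve $F_{t_j}(\partial V)$. Hence
$E_j\setminus F_{t_j}(V)$ is covered by at most $\sqrt KP/\varepsilon+1$ balls of
radius $2\varepsilon$, and its area is at most $\ell$. For $t\in[t_j,t_{j+1}]$ we
obtain
\[
|E_j|\le|V|e^{-t_j}+\ell\le\big(|V|e^\tau+\ell e^T\big)e^{-t}\le Ae^{-t}.
\]
This proves \eqref{eq:sets}. By Lemma~\ref{lem:AB},
\begin{equation}\label{eq:m}
m(t)^2\le\Phi(Ae^{-t})\le e^{-t}\,\Phi(A).
\end{equation}
In particular $1+m^2\le K$, and Lemma~\ref{lem:step} continues the family to
$t_{j+1}$.

By \eqref{eq:Y}, $\partial_t|Y|^2=-|Y|^2-2\ip{MY,Y}$. In terms of $g_t$ this reads
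\begin{equation}\label{eq:gdot}
\partial_tg_t=-2e^tF_t^*M .
\end{equation}
The right-hand side is trace-free with respect to $g_t$, so the area form does not
change. Also $|\partial_t\log g_t(X,X)|\le m(t)^2$ for $X\ne0$. Together with
\eqref{eq:m} and
$\int_0^t\Phi(Ae^{-s})\,ds=\log\big((4\pi-Ae^{-t})/(4\pi-A)\big)$, this gives
\eqref{eq:I} up to time $t_{j+1}$.
\end{proof}

\section{Interior estimates and compactness}\label{sec:comp}

To obtain a smooth map in the limit, we need bounds which do not depend on $V$, on
$T$, or on the choices in \eqref{eq:choice}.

\begin{lemma}\label{lem:int}
Let $0<d\le1$, and let $x\in V$ satisfy $\dist(x,\partial V)\ge d$. Then, for
$0\le t\le T$,
\begin{equation}\label{eq:ball}
B(F_t(x),\rho_t)\subset F_t(V),\qquad \rho_t=d\,K^{-1/2}e^{-t/2}.
\end{equation}
Moreover, $|\nabla^kg_t|(x)\le C(A,d,k)$ for every $k\ge0$, where the derivatives and
the norm are those of $g$.
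\end{lemma}

\begin{proof}
Lift a geodesic of length less than $\rho_t$, starting at $F_t(x)$, by $F_t$. By
\eqref{eq:I} the lift has length less than $d$. It cannot reach $\partial V$, so the
whole geodesic lifts. This proves \eqref{eq:ball}.

Below, $C$ depends only on $A,d,k$. The current potential $w$ satisfies $\Delta w=1$
on the ball \eqref{eq:ball}. The interior estimates for this equation and
\eqref{eq:m} give, at $F_t(x)$,
\[
|\nabla^{k+1}w|\le C\rho_t^{-k}\big(m(t)+\rho_t\big)\le Ce^{(k-1)t/2},
\qquad\text{hence}\qquad |\nabla^kM|\le Ce^{(k-2)t/2}.
\]
Let $h=\partial_tg_t$, and let $\nabla^{(t)}$ be the connection of $g_t$, which is the
pull-back of the connection of $\Sp$. By \eqref{eq:gdot},
\begin{equation}\label{eq:h}
\big|(\nabla^{(t)})^kh\big|_{g_t}(x)
=2e^t\,e^{-(k+2)t/2}\,|\nabla^kM|(F_t(x))\le Ce^{-t}.
\end{equation}

We pass to the fixed connection by induction on $k$, as in \cite{Hamilton}. The case
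$k=0$ is \eqref{eq:I}. The tensor $\nabla^{(t)}-\nabla$ is a sum of contractions of
$g_t^{-1}$ with $\nabla g_t$. Therefore $\nabla^kh$ is a sum of contractions of one
factor $(\nabla^{(t)})^ih$ with copies of $g_t^{-1}$ and with derivatives of $g_t$ of
total order $k-i$. In particular $\nabla^kg_t$ occurs at most linearly. From
\eqref{eq:h} and the bounds of lower order we get
\[
|\partial_t\nabla^kg_t|=|\nabla^kh|\le Ce^{-t}\big(1+|\nabla^kg_t|\big)
\quad\text{at }x .
\]
Since $\nabla^kg_0=0$ for $k\ge1$, Gronwall's lemma completes the proof.
\end{proof}

Bounds on metrics give bounds on maps in the usual way. A local isometry $u$ between
two surfaces with Christoffel symbols $\Gamma$ and $\widetilde\Gamma$ satisfies
\begin{equation}\label{eq:iso}
\partial_a\partial_bu^i=\Gamma^c_{ab}\,\partial_cu^i
-\widetilde\Gamma^i_{jl}(u)\,\partial_au^j\,\partial_bu^l .
\end{equation}
If the two metrics, their inverses and all their derivatives are locally uniformly
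bounded along a sequence, and the maps are locally uniformly bounded, then
\eqref{eq:iso} bounds all derivatives of the maps. A subsequence then converges in
$C^\infty_{\rm loc}$.

\section{The sharp bound for the dilatation}\label{sec:main}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $U$ be a simply connected surface of Gauss curvature $1$ and area $A<4\pi$. Then
there is a smooth immersion $f\colon U\to\R^2$ whose principal stretches satisfy
\begin{equation}\label{eq:main}
s_1s_2=1,\qquad \sup_U\frac{s_1}{s_2}\le\frac{4\pi}{4\pi-A}.
\end{equation}
Consequently $\mathcal D(U)\le\mathcal D(C)$, where $C$ is the cap of area $A$. Both
inequalities are strict unless $\iota$ is injective and $\iota(U)$ is a cap up to a
null set.
\end{theorem}

The comparison with the cap follows from \eqref{eq:main} and Lemma~\ref{lem:cap}. The
remaining assertions are proved in the next two subsections.

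\subsection{Step 1 of the proof: passage to the plane}\label{sec:step1}

Fix $x_0\in U$, and choose discs $V_n\ni x_0$ with
$V_n\subset\operatorname{int}V_{n+1}$ and $\bigcup V_n=U$. Let $D_n$ be the intrinsic
diameter of $V_n$, and choose $T_n\ge n$ with $\sqrt Ke^{-T_n/2}D_n\le1/n$. Let
$F^n_t$, $g^n_t$, $m_n$, $I_n$ be given by Proposition~\ref{prop:family} for $V_n$ and
$T_n$. By \eqref{eq:I}, the set $F^n_{T_n}(V_n)$ lies within distance $1/n$ of
$p_n=F^n_{T_n}(x_0)$.

Let $\Pi_n$ be the stereographic projection $(r,\theta)\mapsto(2\tan(r/2),\theta)$, in
positively oriented polar coordinates about $p_n$. Define
\begin{equation}\label{eq:fn}
f_n=e^{T_n/2}\,\Pi_n\circ F^n_{T_n}\colon V_n\to\R^2 .
\end{equation}
Then $f_n(x_0)=0$ and
\begin{equation}\label{eq:fnmetric}
g^n_{T_n}=\big(1+\tfrac14e^{-T_n}|f_n|^2\big)^{-2}\,|df_n|^2 .
\end{equation}
The bracket lies between $1$ and $1+\tan^2(1/(2n))$. Hence the $f_n$ are locally
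uniformly bounded. By \eqref{eq:fnmetric}, they are local isometries into planes whose
metrics converge in $C^\infty_{\rm loc}$ to the Euclidean one.

Every compact subset of $U$ has distance at least some $d>0$ from $\partial V_n$, for
all large $n$. By Lemma~\ref{lem:int} and \eqref{eq:iso}, a subsequence of $(f_n)$
converges in $C^\infty_{\rm loc}(U)$ to a map $f$, and $|df|^2=\lim g^n_{T_n}$. By
Proposition~\ref{prop:family}, this metric has the area form of $g$. So $f$ is an
equal-area immersion, and
\begin{equation}\label{eq:limit}
\sup_U\frac{s_1}{s_2}\le\limsup_{n\to\infty}e^{I_n(T_n)}\le K .
\end{equation}

\subsection{Step 2 of the proof: the strict inequality}

Assume that $\iota$ is not injective, or that $\iota(U)$ is not a cap up to a null
set. In the first case $\iota$ covers an open set twice, so that $|\iota(U)|<A$. In
either case Lemma~\ref{lem:AB} gives
\begin{equation}\label{eq:gap}
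\max|\nabla w_{\iota(U)}|^2<\Phi(A).
\end{equation}
We claim that there is $\gamma>0$ such that, for all large $n$,
\begin{equation}\label{eq:gain}
m_n(t)^2\le\Phi(Ae^{-t})-\gamma\qquad\text{for }0\le t\le\gamma .
\end{equation}
This gives $I_n(T_n)\le\log K-\gamma^2$, and the theorem then follows from
\eqref{eq:limit}.

Suppose that \eqref{eq:gain} fails for every $\gamma$. Along a subsequence there are
then times $\theta_n\to0$ with $m_n(\theta_n)^2\to\Phi(A)$. Let $\theta_n'\le\theta_n$
be the beginning of the step which contains $\theta_n$. Let $E^n$ be the open set used
in this step, and put $G_n=F^n_{\theta_n'}$.

By \eqref{eq:I}, $G_n^*g\to g$. By Lemma~\ref{lem:int} and \eqref{eq:iso}, a further
subsequence of $(G_n)$ converges in $C^\infty_{\rm loc}$ to a local isometry
$G\colon U\to\Sp$. The open set $E=G(U)$ is congruent to $\iota(U)$. By
\eqref{eq:ball}, each point of $E$ lies in $G_n(V_n)\subset E^n$ for large $n$. Hence
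$|E\setminus E^n|\to0$. If $Z\subset U$ is compact, then $G_n(Z)\subset E$ for large
$n$. Since $G_n$ does not increase area, \eqref{eq:sets} gives
\[
|E^n\setminus E|\le|G_n(V_n\setminus Z)|+|E^n\setminus G_n(V_n)|
\le(A-|Z|)+(A-|V_n|).
\]
As $Z$ is arbitrary, $|E^n\,\triangle\,E|\to0$. By \eqref{eq:cont},
$m_n(\theta_n)\to\max|\nabla w_E|$, which contradicts \eqref{eq:gap}.
Theorem~\ref{thm:main} is proved. \qed

\section{Injectivity for convex regions}\label{sec:convex}

In the setting of Milnor's question, the map constructed above has no overlaps.

\begin{theorem}\label{thm:convex}
Let $U\subset\Sp$ be a convex region of area $A$. Then there is an area-preserving
diffeomorphism of $U$ onto a plane domain with
$\sup_U s_1/s_2\le4\pi/(4\pi-A)$. The inequality is strict if $U$ is not a cap.
\end{theorem}

We do not show that the flow preserves convexity. It is enough that the boundary
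cannot turn backwards very far. The \emph{turning} of an oriented arc is the integral
of its geodesic curvature. We use the following theorem of Kaplan \cite{Kaplan}, see
also \cite[\S2.6]{Duren}. \emph{A holomorphic function $\varphi$ on the unit disc with
$\varphi'\ne0$ is injective if, for every $r<1$, the image of every positively
oriented arc of $\{|z|=r\}$ has turning greater than $-\pi$.}

\begin{lemma}\label{lem:Kaplan}
Let $u\colon V\to\R^2$ be a smooth orientation-preserving immersion of a disc. If the
image of every positively oriented arc of $\partial V$ has turning greater than
$-\pi$, then $u$ is injective in the interior of $V$.
\end{lemma}

\begin{proof}
Parametrize $(V,|du|^2)$ conformally by the closed unit disc, smoothly up to the
boundary. Then $u$ becomes a holomorphic function $\varphi$ with $\varphi'\ne0$ on the
closed disc. For fixed $\delta\in[0,2\pi]$, the image of the circular arc from $z$ to
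$e^{i\delta}z$ has turning $\delta+\arg\varphi'(e^{i\delta}z)-\arg\varphi'(z)$. This is
a harmonic function of $z$. It exceeds $-\pi$ for $|z|=1$, hence also for $|z|<1$, and
Kaplan's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Central projection maps $U$ onto a convex plane domain and preserves geodesics. We may
therefore take convex discs $V_n$ in Section~\ref{sec:step1}. Their boundaries have
nonnegative geodesic curvature and length at most $2\pi$. Also $A\le2\pi$, so
$K\le2$.

Fix $n$ and a positively oriented arc $c$ of $\partial V_n$, and write $F_t=F^n_t$,
$m=m_n$. In Appendix~\ref{app:turn} we show that
\begin{equation}\label{eq:turn}
\frac{d}{dt}\turn(F_t\circ c)\ge\int_cF_t^*\beta-m(t)^2 .
\end{equation}
Let $P_t$ be the length of $F_t(\partial V_n)$. By Stokes' theorem, the integral of
$F_t^*\beta$ over $\partial V_n$ is $e^{-t}|V_n|$. The integral of its absolute value
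is at most $P_t\,m(t)$. By \eqref{eq:I} and \eqref{eq:m},
\[
P_t\,m(t)\le2\pi e^{-t/2}\Big(\frac{4\pi-Ae^{-t}}{4\pi-A}\Big)^{1/2}
\Big(\frac{Ae^{-t}}{4\pi-Ae^{-t}}\Big)^{1/2}=2\pi e^{-t}\sqrt{\Phi(A)} .
\]
The negative part of $F_t^*\beta$ on $\partial V_n$ thus has integral at most
$e^{-t}\big(\pi\sqrt{\Phi(A)}-\frac12|V_n|\big)$. Integrating \eqref{eq:turn}, we
obtain
\[
\turn(F_{T_n}\circ c)\ge-\Big(\pi\sqrt{\Phi(A)}-\tfrac12|V_n|\Big)-\log K .
\]
Since $A\le2\pi$, we have $\sqrt{\Phi(A)}\le\sqrt{A/2\pi}\le A/(2\pi)+1/4$. Therefore
\[
\turn(F_{T_n}\circ c)\ge-\frac\pi4-\log2-\tfrac12\big(A-|V_n|\big).
\]

The logarithm of the scale factor of $\Pi_n$ has gradient of length $\tan(r/2)$. So
composing with $\Pi_n$ changes the turning by at most $P_{T_n}\tan(1/(2n))$, which
tends to $0$. Since $\pi/4+\log2<\pi$, Lemma~\ref{lem:Kaplan} shows that $f_n$ is
injective in the interior of $V_n$ for all large $n$.

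Suppose that $f(x)=f(y)$ with $x\ne y$, and take disjoint small discs about $x$ and
$y$. Since $f$ is an immersion and $f_n\to f$ in $C^1_{\rm loc}$, the images of both
discs under $f_n$ contain $f(x)$ for large $n$. This is impossible, so $f$ is
injective. The statements on the dilatation follow from Theorem~\ref{thm:main},
because a convex region which is a cap up to a null set is a cap.
\end{proof}

\section{Relation to known projections}\label{sec:cmp}

\subsection{A comparison with Lambert's azimuthal projection}

In a cap, $w=-2\log\cos(r/2)$ up to a constant, and $\omega=-J\nabla w$ is a primitive
of $\Theta$. The flow \eqref{eq:flow} is then $\dot r=-\tan(r/2)$, that is,
$\sin(r_t/2)=e^{-t/2}\sin(r_0/2)$. After magnification by $e^{t/2}$ it converges to
Lambert's projection. Our construction can thus be read as an extension of that
projection to arbitrary regions. Lambert's projection itself has a dilatation which is
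governed by the circumradius of the region, and a region of very small area may have
circumradius close to $\pi$.

As an example, consider a simply connected region which covers $1.6\%$ of the sphere,
about the share of the contiguous United States. Whatever its shape,
Theorem~\ref{thm:main} gives an equal-area immersion with scale error below $0.82\%$.

\subsection{A comparison with the theorem of Petrunin}

Without the area constraint, the sharp bound for convex regions is
$\alpha/\sin\alpha=1+A/(6\pi)+O(A^2)$, see \cite{Petrunin}. Our bound is
$1+A/(4\pi)+O(A^2)$. For small regions, preserving area therefore raises the worst
possible excess over $1$ by one half.

The distortion in \cite{Milnor,Petrunin} compares distances between pairs of points,
while ours is Tissot's pointwise one. For a convex region our map is
$\sqrt K$-Lipschitz, and its inverse is $\sqrt K$-Lipschitz for the path metric of the
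image. We do not claim the latter bound for the Euclidean distance, since we have not
shown that the image is convex.

\section{Conclusion}

Among simply connected spherical regions of given area, the cap is the hardest to map
with exact areas, and $4\pi/(4\pi-A)$ is the best bound for the dilatation in terms of
the area. The bound is realized by smooth maps, which are one-to-one for convex
regions. Constant curvature enters the proof twice, in the compatibility of the strain
and in the shape of the level sets in Lemma~\ref{lem:AB}. Surfaces of variable
curvature remain to be treated, as does the description of the best equal-area
projection of an individual region.

\appendix
\section{Appendix}

\subsection{Calculations for the form $\Theta$}\label{app:closed}

We prove Lemma~\ref{lem:closed}. Fix $p\in E$, and take a local orthonormal frame
$e_1$, $e_2=Je_1$ whose covariant derivatives vanish at $p$. Indices denote components
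and covariant derivatives in this frame. First,
\[
\Div M=(\Delta w)\nabla w+\nabla^2w\,\nabla w-\tfrac12\nabla|\nabla w|^2=\nabla w .
\]
Since $M_{11}=-M_{22}$ and $M_{12}=M_{21}$, it follows that
\begin{align*}
(\nabla_1M)e_2-(\nabla_2M)e_1
&=(M_{21,1}+M_{22,2})\,e_1-(M_{11,1}+M_{12,2})\,e_2\\
&=w_2e_1-w_1e_2=-J\nabla w .
\end{align*}
Thus $(\nabla_1S)e_2-(\nabla_2S)e_1=J\nabla w$. Furthermore $\beta_1=-w_2$,
$\beta_2=w_1$, and $d\beta(e_1,e_2)=\Delta w=1$.

The derivative in $\R^3$ of a tangent field $Y$ in the direction $X$ is
$\nabla_XY-\ip{X,Y}p$, and that of the position vector is $X$. The tensor $J$ is
parallel. By \eqref{eq:Theta}, the tangential part of $d\Theta(e_1,e_2)$ is
\[
J\big[(\nabla_1S)e_2-(\nabla_2S)e_1\big]+\beta_2e_1-\beta_1e_2=-\nabla w+\nabla w=0 .
\]
Its normal component is
\[
-\ip{e_1,JSe_2}+\ip{e_2,JSe_1}+d\beta(e_1,e_2)=\tr S+1=0 .
\]
Hence $d\Theta=0$.

\subsection{Calculations for the turning of a boundary arc}\label{app:turn}

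We prove \eqref{eq:turn}. Let the arc be $c\colon[a,b]\to\partial V$, and let primes
denote derivatives along it. Put $q=F_t\circ c$ and $e=q'/|q'|$, so that
\[
\turn(F_t\circ c)=\int_a^b\ip{e',Je}.
\]
Let $\sigma=\ip{Se,Je}=-\ip{Me,Je}$ and $W=\omega_t\circ c+\sigma q$. By
\eqref{eq:flow} and \eqref{eq:Y},
\[
\partial_tq=W\times q,\qquad \partial_te=\sigma Je+\omega_t\times e=W\times e .
\]
Hence also $\partial_t(Je)=W\times Je$. Using $e\times Je=q$, we find
\[
\partial_t\ip{e',Je}=\ip{W'\times e,Je}=\ip{W',q}.
\]
By \eqref{eq:flow}, $W'=\Theta(q')+\sigma'q+\sigma q'$, and so
$\ip{W',q}=\beta(q')+\sigma'$. Therefore
\[
\frac d{dt}\turn(F_t\circ c)=\int_cF_t^*\beta+\sigma(b)-\sigma(a).
\]
Since $|\sigma|\le\frac12|\nabla w|^2\le\frac12m(t)^2$, this gives \eqref{eq:turn}.

\end{document}
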